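\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The eigenvalues of Osserman metrics of non-neutral signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an Osserman manifold of signature $(p,q)$, $1\le p<q$, has the Jacobi eigenvalues of a real, complex or quaternionic space form if $p$ or $q$ is odd, if $p=2$, or if $q\ge Cp^4$, where $C$ is an absolute constant. For each index this leaves only finitely many dimensions undecided. Nothing is assumed about the Jordan normal form. We also determine the spectra of Osserman algebraic curvature tensors in every indefinite non-neutral signature, and we construct non-neutral Osserman metrics with two eigenvalues and non-diagonalizable Jacobi operators.
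\end{abstract}
\maketitle

\section{Introduction}
A pseudo-Riemannian manifold is Osserman if the eigenvalues of its Jacobi operators are the same for all unit spacelike vectors. Flat spaces and rank one symmetric spaces have this property. Locally there are no other examples in Riemannian signature, in dimensions different from $16$, by work of Chi and Nikolayevsky \cite{Ch1,Ni1,Ni2}. The same holds in Lorentzian signature \cite{BBG,GKV}. It fails in every signature $(p,q)$ with $p,q\ge2$ \cite{GVV}, where the Jacobi operators can have a nilpotent part.

Signature $(2,2)$ is well understood (see \cite{BBR,De,DGV}), but in higher dimensions most of the work has gone into constructions. Calvi\~no-Louzao, Garc\'{\i}a-R\'{\i}o, Gilkey and V\'azquez-Lorenzo \cite{CGGV1} used modified Riemannian extensions to find Osserman metrics of signature $(3,3)$ whose Jacobi operators are neither nilpotent nor diagonalizable. In \cite{CGGV2} they produced arbitrarily complicated Jordan blocks in larger neutral signatures. In all these examples the eigenvalues remain those of a paracomplex space form. This points to the form in which Osserman's question may survive: \emph{does every Osserman manifold have the Jacobi eigenvalues of a flat or rank one symmetric space?}

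In this paper we answer the question affirmatively, for each index $p\ge1$, in all but finitely many dimensions (cf. Theorem \ref{thm-main}). We do not settle it in neutral signature, nor for finitely many even values of $q$ for each even $p\ge4$.

The closest earlier result that we know is due to Gilkey and Ivanova \cite{GI2}. They showed that if $p<q$ and the Jordan normal form is constant on unit spacelike vectors, then the Jacobi operators are diagonalizable with real eigenvalues. Their hypothesis thus excludes a nilpotent part. Here the nilpotent part is arbitrary, and its Jordan type may change with the point and the direction. We confine it to one eigenvalue by a topological argument, and then show that its rank is too small to affect the relations which the second Bianchi identity imposes on the eigenvalues.

\section{Summary of results}

\subsection{Osserman manifolds}
A metric of signature $(p,q)$ has $p$ timelike and $q$ spacelike directions. We put $n=p+q$ and assume throughout that
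$$1\le p<q\,;$$
up to the sign of the metric this covers all indefinite non-neutral signatures. Manifolds are connected. The \emph{spectrum} of an Osserman metric is the list of eigenvalues, with algebraic multiplicities, of the Jacobi operator $\J(y):x\mapsto R(x,y)y$ on $y^\perp$, for a unit spacelike $y$. We call it \emph{standard} if it is
$$\{\mu,\dots,\mu\},\qquad\{4\mu,\mu,\dots,\mu\}\qquad\text{or}\qquad\{4\mu,4\mu,4\mu,\mu,\dots,\mu\}$$
with $\mu\in\mathbb{R}$, where $p$ and $q$ are even in the second case and divisible by $4$ in the third. These are the spectra of the real, complex and quaternionic space forms of signature $(p,q)$.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that the spectrum of an Osserman manifold of signature $(p,q)$ is standard in each of the following cases:
\begin{enumerate}
\item $p$ or $q$ is odd;
\item $p=2$;
\item $q\ge Cp$, and $p$ and $q$ are not both divisible by $4$;
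\item $q\ge Cp^4$.
\end{enumerate}
\end{theorem}

\subsection{Algebraic curvature tensors}
In neutral signature an Osserman algebraic curvature tensor can have prescribed complex eigenvalues and Jordan blocks \cite{GI1}. In all other indefinite signatures the possible spectra are given by the next result. Let $\rho$ be the Radon--Hurwitz function: $\rho(2^{4a+b}c)=8a+2^b$ for $c$ odd and $0\le b\le3$. Let $R_0$ be the curvature tensor of constant curvature $1$, and let $\J_T$ be the Jacobi operator of a curvature tensor $T$.

\begin{theorem}\label{thm-alg}
The spectrum of an Osserman algebraic curvature tensor $R$ of signature $(p,q)$ is real. It contains an eigenvalue $\mu$ with the following properties, where $\nu$ is the total multiplicity of the other eigenvalues.
\begin{enumerate}
\item If $\lambda\ne\mu$ is in the spectrum and $y$ is not null, then the generalized eigenspace $E_\lambda(y)\subset y^\perp$ of $\J(y)$ for $\lambda\ip yy$ is definite, of the same sign as $y$. In particular it consists of eigenvectors.
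\item $\nu\le\rho(\gcd(p,q))-1$.
\item $\rank\J_{R-\mu R_0}(y)\le 2p-2-\nu$ for every vector $y$.
\end{enumerate}
Conversely, every real spectrum allowed by {\rm(2)} occurs.
\end{theorem}

\subsection{The differential restrictions}
On a manifold the eigenvalues are no longer free. With $\mu$ and $\nu$ as above we have:

\begin{theorem}\label{thm-stable}
There is an absolute constant $C$ such that, for an Osserman manifold of signature $(p,q)$:
\begin{enumerate}
\item if $q\ge Cp$, then every eigenvalue different from $\mu$ equals $4\mu$;
\item if $q\ge Cp^4$, then $\nu\in\{0,1,3\}$.
\end{enumerate}
\end{theorem}

\subsection{Rigidity and its failure}
In index two a second eigenvalue determines the metric. From index four on it does not, so the conclusion of Theorem \ref{thm-main} cannot be strengthened to a local isometry even when there are two eigenvalues.

\begin{theorem}\label{thm-two}
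An Osserman manifold of signature $(2,q)$, $q>2$, whose spectrum contains two distinct eigenvalues is locally an indefinite complex space form.
\end{theorem}

\begin{theorem}\label{thm-ex}
For all even $p$ and $q$ with $4\le p<q$ there is an Osserman metric of signature $(p,q)$ and spectrum $\{4\mu,\mu,\dots,\mu\}$, $\mu\ne0$, whose Jacobi operator is not diagonalizable for a generic vector.
\end{theorem}

\subsection{Notational conventions}
We put $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and $R(x,y,z,w)=\ip{R(x,y)z}{w}$. The space $V$ is a tangent space or an abstract inner product space, and $V=V^-\oplus V^+$ is an orthogonal splitting into a timelike and a spacelike subspace. Bilinear forms are identified with operators by the metric, and ${}^*$ denotes the adjoint. For a curvature tensor $T$ set $\J_T(y,z)x=\frac12\{T(x,y)z+T(x,z)y\}$. The first Bianchi identity gives
\begin{equation}\label{eq-b1}
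T(x,y)z=\J_T(y,z)x-\tfrac12T(y,z)x .
\end{equation}
If $F$ is skew-adjoint and $\omega=\ip{F\cdot}{\cdot}$, then the curvature tensor
$$R_F(x,y,z,w)=\omega(y,z)\omega(x,w)-\omega(x,z)\omega(y,w)-2\omega(x,y)\omega(z,w)$$
has Jacobi operator $3Fy\otimes Fy$.

The constants implicit in $O(p^k)$ are absolute. We write $X\equiv Y$ if $X-Y$ has rank $O(p)$. The number of such relations that we combine never depends on $p$ or $q$.

\subsection{Outline of the paper}
Theorem \ref{thm-alg} is proved in Section \ref{sect-alg}. Section \ref{sect-rank} draws the consequences of its rank bound for $R$ and $\nabla R$. The two parts of Theorem \ref{thm-stable} are proved in Sections \ref{sect-ratio} and \ref{sect-mult}. In Section \ref{sect-two} we prove Theorem \ref{thm-two} and deduce Theorem \ref{thm-main}. The examples are constructed in Section \ref{sect-ex}.

\section{The eigenvalue structure}\label{sect-alg}
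The use of vector fields on spheres in this subject goes back to \cite{Ch1,GSV}. Stiefel--Whitney classes of subbundles over projective space were studied in \cite{GHS} and applied to Jacobi operators in \cite{GI2}. We work instead on a sphere in the complexification and keep track of complex conjugation.

\subsection{An equivariant splitting}
Extend $R$ and the inner product complex multilinearly to $V_{\mathbb{C}}$. If $\{\lambda_k\}$ is the spectrum, then the polynomial identity
$$\det(t-\J(y))=t\textstyle\prod_k(t-\lambda_k\ip yy)$$
holds for spacelike $y$, and hence on all of $V_{\mathbb{C}}$. The inner product is positive definite on $U=V^+\oplus iV^-$. Let $\Sigma$ be the unit sphere of $U$. The group $G\cong\mathbb{Z}_2\times\mathbb{Z}_2$ generated by $-1$ and by the conjugation $c$ with respect to $V$ acts on $V_{\mathbb{C}}$. It preserves $U$, $iU$, $\Sigma$ and $\re\ip\cdot\cdot$.

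Divide the distinct eigenvalues into \emph{blocks}, each being a real eigenvalue or a pair of conjugate non-real ones. For $y\in\Sigma$ let $\mathcal{E}_j(y)\subset y^\perp$ be the sum of the generalized eigenspaces of the $j$th block, and let $m_j$ be its complex dimension. The $\mathcal{E}_j$ are mutually orthogonal, non-degenerate, $G$-invariant subbundles of $\Sigma\times V_{\mathbb{C}}$.

The form $\re\ip\cdot\cdot$ has signature $(m_j,m_j)$ on $\mathcal{E}_j$. Its positive spectral subbundle $\mathcal{P}_j$, relative to a $G$-invariant Euclidean metric, is a real $G$-bundle of rank $m_j$. We have $y^\perp=T_y\Sigma\oplus iT_y\Sigma$, and the second summand is negative definite. Projection to the first summand therefore gives an isomorphism of $G$-bundles
\begin{equation}\label{eq-split}
\textstyle\bigoplus_j\mathcal{P}_j\cong T\Sigma .
\end{equation}

\subsection{Stiefel--Whitney classes}
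Call a block \emph{small} if $2m_j<n$.

\begin{lemma}\label{lem-sw}
For a small block, the equivariant Stiefel--Whitney classes $w_k(\mathcal{P}_j)$ vanish for all $k>0$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the classes of the characters by which $G$ acts on $V^+$ and $iV^-$. Then $H^*(BG;\mathbb{F}_2)=\mathbb{F}_2[a,b]$, and the Gysin sequence gives
$$H^*_G(\Sigma;\mathbb{F}_2)=\mathbb{F}_2[a,b]/(a^qb^p).$$
There are no relations in degrees below $n$. So $W_j=\sum_kw_k(\mathcal{P}_j)X^{m_j-k}$ is a well defined homogeneous element of $\mathbb{F}_2[a,b,X]$. The sum of $T\Sigma$ and a trivial line is $\Sigma\times U$. Hence \eqref{eq-split} gives, in the polynomial ring,
\begin{equation}\label{eq-psi}
X\textstyle\prod_jW_j=\Psi_{p,q}:=(X+a)^q(X+b)^p+a^qb^p .
\end{equation}

Regard $X$ as $w_1$ of the universal line bundle $\ell$ on an extra factor $\mathbb{R}P^\infty$. Then $W_j$ is the top class of $\mathcal{P}_j\otimes\ell$. By the splitting principle its total Steenrod square is $W_j\,w(\mathcal{P}_j\otimes\ell)$. This identity only involves degrees at most $2m_j<n$, so it holds in the polynomial ring. Thus $W_j$ divides $W_j(a+a^2,b+b^2,X+X^2)$.

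We now use an argument of Serre \cite{Se}. Let $\operatorname{Fr}$ be the Frobenius map. The cone $W_j=0$ over $\overline{\mathbb{F}}_2$ is stable under $v\mapsto v+\operatorname{Fr}v$, and hence, by scaling, under $v\mapsto v+t\operatorname{Fr}v$ for all $t$. So the projective curve $W_j=0$ contains the line joining any of its non-rational points $v$ to $\operatorname{Fr}v$. It is therefore a union of lines. A general point of one of these lines lies on no other, so each line is $\operatorname{Fr}$-invariant.

Since $W_j$ is monic in $X$, it follows that $W_j$ is a product of factors $X$, $X+a$, $X+b$ and $X+a+b$. The values of $\Psi_{p,q}$ at $X=a$, $X=b$ and $X=a+b$ are $a^qb^p$, $a^qb^p$ and $a^pb^q+a^qb^p$. None is zero, as $p\ne q$. Hence $W_j=X^{m_j}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-alg}}
Consider a small block. A point $y\in\Sigma\cap V^+$ is fixed by $c$. By Lemma \ref{lem-sw} the representation of $\{1,c\}$ on $\mathcal{P}_j(y)$ has trivial Stiefel--Whitney classes, so it is trivial. Counting dimensions,
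\begin{equation}\label{eq-real}
\mathcal{P}_j(y)=\mathcal{E}_j(y)\cap V\qquad\text{for }y\in\Sigma\cap V^+,
\end{equation}
and this space is positive definite. Similarly $-c$ acts trivially on $\mathcal{P}_j(y)$ for $y\in\Sigma\cap iV^-$, and then $\mathcal{E}_j(y)\cap V=i\mathcal{P}_j(y)$ is negative definite. Every non-null vector lies in $V^+$ or $V^-$ for some splitting. Thus each small block is a real eigenvalue which satisfies (1).

If $y$ is timelike, then $y^\perp$ is not negative definite, so some block is not small. It is unique because $\sum m_j=n-1$. Let $\nu$ be the total rank of the small blocks. For timelike $y$ the real subspace belonging to the large block has signature $(p-1-\nu,q)$. A conjugate pair would give a neutral subspace, so the large block is a real eigenvalue $\mu$. This proves (1) and the reality of the spectrum.

A self-adjoint nilpotent operator is an orthogonal sum of Jordan blocks, and a Jordan block of size $l$ has index at least $\lfloor l/2\rfloor$ (see \cite{GLR}). Its rank is therefore at most twice the index of the space. For timelike $y$ this gives
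$$\rank\J_{R-\mu R_0}(y)\le\nu+2(p-1-\nu).$$
Minors are polynomial in $y$, so (3) follows.

Write $p=2^kp'$ and $q=2^kq'$ with $p'$ and $q'$ not both even. Then $\Psi_{p,q}=\Psi_{p',q'}^{2^k}$, and $X=0$ is a simple root of $\Psi_{p',q'}$. By \eqref{eq-psi} and Lemma \ref{lem-sw}, $\nu<2^k$. Under \eqref{eq-split} the small blocks define a field of tangent $\nu$-planes on $\Sigma$. By equivariance it is tangent to $\Sigma\cap V^+$ and to $\Sigma\cap iV^-$ along these spheres. As $p\ne q$, one of $p'$, $q'$, $p'+q'$ is odd and at least $3$. Let $l$ be the corresponding number among $p$, $q$, $n$. Then $S^{l-1}$ has a field of $\nu$-planes with $2\nu\le l-1$. Such a sphere has $\nu$ independent vector fields \cite[27.16]{St}. Adams' theorem \cite{Ad} gives $\nu\le\rho(l)-1=\rho(2^k)-1$, which is (2).

Conversely, if (2) holds, then $V^-$ and $V^+$, and hence $V$, admit $\nu$ anticommuting orthogonal complex structures $F_i$. The Clifford tensor $\mu R_0+\frac13\sum_i(\lambda_i-\mu)R_{F_i}$ (cf. \cite{GSV}) has spectrum $\{\lambda_1,\dots,\lambda_\nu,\mu,\dots,\mu\}$.\qed

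\section{Tensors of bounded rank}\label{sect-rank}
From now on $V$ is a tangent space of an Osserman manifold. Put $\A(y)=\J_{R-\mu R_0}(y)$, and let $\A(y,z)$ be its polarization. By Theorem \ref{thm-alg}, $\rank\A(y)<2p$ and $\nu<p$.

Factorizations of Jacobi operators of low rank are central to Nikolayevsky's work \cite{Ni2}. The passage from rank bounds to decompositions of a tensor by differentiation is in the spirit of \cite{CM}.

\subsection{The Schur complement}
Let $\Phi(t)$ be a smooth family of symmetric bilinear forms, in one or several parameters, with $\rank\Phi(t)\le\rank\Phi(0)$. Let $K=\ker\Phi(0)$ and let $W$ be a complement of $K$. For small $t$ the block $\Phi_{WW}$ is invertible, and the rank condition says that
\begin{equation}\label{eq-schur}
\Phi_{KK}=\Phi_{KW}\Phi_{WW}^{-1}\Phi_{WK}.
\end{equation}
For one parameter and $z\in K$, differentiation at $0$ gives
\begin{equation}\label{eq-pert}
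\Phi'z\in\Range\Phi,\qquad\ip{\Phi''z}{z}=2\ip{\Phi^{-1}\Phi'z}{\Phi'z},
\end{equation}
where $\Phi^{-1}$ denotes any preimage. In particular, let $T$ be a curvature tensor with $\rank\J_T(y+tx)\le\rank\J_T(y)$ for small $t$, and let $\J_T(y)z=0$. Since $\ip{\J_T(x)z}{z}=\ip{\J_T(z)x}{x}$, we get
\begin{equation}\label{eq-vert}
\ip{\J_T(z)x}{x}=\ip{\J_T(y)^{-1}Bx}{Bx},\qquad Bx:=2\J_T(y,x)z\in\Range\J_T(y).
\end{equation}

\subsection{The Jacobi operator}

\begin{lemma}\label{lem-fact}
There are a subspace $K_0\subset V$ of codimension $r<2p$ and linear maps $\Lambda_1,\dots,\Lambda_r:K_0\to V$ such that $\Range\A(y)\subset\Span\{\Lambda_iy\}$ for all $y\in K_0$.
\end{lemma}

\begin{proof}
Choose $y_0$ so that $r=\rank\A(y_0)$ is maximal, and let $K_0=\ker\A(y_0)$. Diagonalize the form $\ip{\A(y_0)^{-1}\cdot}{\cdot}$ on $\Range\A(y_0)$. Then \eqref{eq-vert} takes the form $\ip{\A(y)x}{x}=\sum_{i\le r}\pm\ip{\Lambda_iy}{x}^2$ for $y\in K_0$ and $x\in V$.
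\end{proof}

\begin{lemma}\label{lem-der}
For all $u,v,a,b\in V$, the quadratic forms
$$x\mapsto\nabla_uR(x,a,b,x),\qquad x\mapsto(\nabla^2_{u,v}R+\nabla^2_{v,u}R)(x,a,b,x)$$
have rank $O(p)$ and trace zero.
\end{lemma}

\begin{proof}
By polarization we may take $a=b$ and $u=v$. Extend $a$ by parallel transport along the geodesic with velocity $u$. Up to a factor, the two forms are the first and second derivatives of $\A(a)$ in a parallel frame. They are limits of difference quotients of rank at most $4p$ and $6p$. They are trace free since $\Tr\A(a)$ is constant.
\end{proof}

\subsection{The Szab\'o operator}
Let $f(x_1,x_2,x_3;a,b)$ be the tensor, symmetric in the $x_i$ and symmetric in $a,b$, which is defined by
$$f(y,y,y;a,b)=3\nabla_yR(a,y,y,b).$$
The second Bianchi identity gives
$$f(y,y,u;a,b)=3\nabla_uR(a,y,y,b)-\nabla_aR(u,y,y,b)-\nabla_bR(u,y,y,a),$$
and therefore
\begin{equation}\label{eq-inv}
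4\nabla_uR(a,y,y,b)=2f(y,y,u;a,b)+f(y,y,a;u,b)+f(y,y,b;u,a).
\end{equation}
By the first of these formulas and Lemma \ref{lem-der}, all the forms $f(\cdot,\cdot,u;a,b)$ have rank $O(p)$. So do the forms $f(y,y,y;\cdot,\cdot)$ and, by polarization, the forms $f(y,y,u;\cdot,\cdot)$.

\begin{lemma}\label{lem-szabo}
\begin{enumerate}
\item There are a subspace $K$ of codimension $s=O(p)$ and a continuous map $\psi:K\times V\to\mathbb{R}^s$ with $\psi(-y,-z)=-\psi(y,z)$, such that the bilinear form $f(y,y,\cdot\,;z,\cdot)$ has rank at most $3s$ whenever $\psi(y,z)=0$.
\item There is a subspace $Z_0$ of codimension $O(p^2)$ with $f(Z_0,Z_0,Z_0;V,V)=0$.
\item For each $b\in V$ there is a subspace $Z(b)$ of codimension $O(p^2)$ such that $f(y,y,\cdot\,;\cdot,b)=0$ for all $y\in Z(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u_0,a_0,b_0$ so that the rank $s$ of $f(\cdot,\cdot,u_0;a_0,b_0)$ is maximal. Let $K$ be the kernel of this form, and let $h$ be its restriction to a complement $W\cong\mathbb{R}^s$. Define bilinear maps $\alpha,\beta,\gamma:K\times V\to W$ by requiring, for all $e\in W$,
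\begin{align*}
h(\alpha(y,u),e)&=f(y,e,u;a_0,b_0),\\
h(\beta(y,a),e)&=f(y,e,u_0;a,b_0),\\
h(\gamma(y,b),e)&=f(y,e,u_0;a_0,b).
\end{align*}
Apply \eqref{eq-schur} to the family $f(\cdot,\cdot,u_0+t_0u;a_0+t_1a,b_0+t_2b)$. For $y,x\in K$, the coefficients of $t_0t_2$ and $t_0t_1$ give
\begin{equation}\label{eq-s2}
\begin{aligned}
f(y,x,u;a_0,b)&=h(\alpha(y,u),\gamma(x,b))+h(\gamma(y,b),\alpha(x,u)),\\
f(y,x,u;a,b_0)&=h(\alpha(y,u),\beta(x,a))+h(\beta(y,a),\alpha(x,u)).
\end{aligned}
\end{equation}
With $\alpha=\alpha(y,u)$, $\beta=\beta(y,a)$ and $\gamma=\gamma(y,b)$, the coefficient of $t_0t_1t_2$ gives
\begin{equation}\label{eq-s3}
\begin{aligned}
\tfrac12f(y,y,u;a,b)={}&f(y,\alpha,u_0;a,b)+f(y,\beta,u;a_0,b)+f(y,\gamma,u;a,b_0)\\
&-f(\beta,\gamma,u;a_0,b_0)-f(\alpha,\gamma,u_0;a,b_0)-f(\alpha,\beta,u_0;a_0,b).
\end{aligned}
\end{equation}
Suppose $\alpha(y,u)=\gamma(y,b)=0$. Since $f$ is symmetric in its first three arguments, \eqref{eq-s3} and \eqref{eq-s2} yield
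\begin{equation}\label{eq-s4}
\begin{aligned}
\tfrac12f(y,y,u;a,b)&=f(y,u,\beta;a_0,b),\\
\tfrac12f(y,y,u;a,b)&=h(\alpha(y,\beta),\gamma(u,b))\qquad\text{if also }u\in K.
\end{aligned}
\end{equation}

(1) Put $\psi(y,z)=\alpha(y,\beta(y,z))$. If $\psi(y,z)=0$, then \eqref{eq-s4} shows that $f(y,y,u;z,b)=0$ for $u\in K\cap\ker\alpha(y,\cdot)$ and $b\in\ker\gamma(y,\cdot)$. These subspaces have codimension at most $2s$ and $s$.

(2) Let $Z_0=\{y\in K:\alpha(y,\cdot)=0\}$. This is the intersection of $K$ with the kernels of the forms $f(\cdot,\cdot,e;a_0,b_0)$, for $e$ in a basis of $W$. Its codimension is at most $s+s^2$. Take $u=y\in Z_0$ in \eqref{eq-s3}. The terms containing $\alpha$ vanish. The second and third terms are $f(y,y,\beta;a_0,b)$ and $f(y,y,\gamma;a,b_0)$, which vanish by \eqref{eq-s2}. The fourth vanishes by the definition of $Z_0$. Now polarize in $y$.

(3) Let $Z(b)$ consist of the $y\in Z_0$ with $\gamma(y,b)=0$ and $f(y,W,W;a_0,b)=0$. These are at most $s+s^2$ further conditions. For $y\in Z(b)$ the first line of \eqref{eq-s4} vanishes if $u\in W$, and the second vanishes if $u\in K$.
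\end{proof}

\section{The ratio of the eigenvalues}\label{sect-ratio}

\subsection{Variation of an eigenvector}
Fix an eigenvalue $\lambda\ne\mu$. Put
$$\kappa=\lambda-\mu,\qquad T=R-\lambda R_0,\qquad H(y)=\J_T(y).$$
For spacelike $y$ the kernel of $H(y)$ is the positive definite space
$$L(y)=\mathbb{R}y\oplus E_\lambda(y),$$
whose dimension is constant. Let $\Pi_y$ be the orthogonal projection onto $L(y)^\perp$. Let $H(y)^{-1}$ denote the inverse of $H(y)$ on $L(y)^\perp$, extended by zero on $L(y)$.

Let $y$ be unit spacelike and let $z\in E_\lambda(y)$ be a unit vector. Put $P=\J_T(y,z)$ and $\Omega=T(y,z)$, so that $P^*=P$ and $\Omega^*=-\Omega$. By \eqref{eq-b1} and \eqref{eq-vert},
\begin{equation}\label{eq-H}
H(z)=B^*H(y)^{-1}B,\qquad B=-(P+\tfrac32\Omega),\qquad\Range B\perp L(y).
\end{equation}
Since $By=2H(y)z=0$, we get $H(z)y=0$. This is an instance of Raki\'c duality \cite{Ra}.

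Define operators by
$$S_x=\nabla_xR(\cdot,y)y,\qquad\Gamma x=S_xz.$$
Apply \eqref{eq-pert} to $H(y)$, with $y$ parallel along the geodesic with velocity $x$. We obtain
\begin{equation}\label{eq-hor}
\Range\Gamma\perp L(y),\qquad\Theta(x):=\nabla^2_{x,x}R(y,z,z,y)=2\ip{H(y)^{-1}\Gamma x}{\Gamma x}.
\end{equation}

\subsection{A curvature identity}

\begin{lemma}\label{lem-id}
We have $\Theta\equiv Q$ and $\Tr\Theta=\Tr Q$, where
$$Q(x)=2\ip{Px}{Px}-\tfrac32\ip{\Omega x}{\Omega x}-2\ip{H(y)x}{H(z)x}-\lambda\ip{H(y)x+H(z)x}{x}.$$
\end{lemma}

\begin{proof}
The second Bianchi identity gives
\begin{align*}
\Theta(x)&=\nabla^2_{x,y}R(x,z,z,y)+\nabla^2_{x,z}R(x,y,y,z),\\
\nabla^2_{y,x}R(x,z,z,y)&=\nabla^2_{y,y}R(x,z,z,x)-\nabla^2_{y,z}R(x,y,z,x),
\end{align*}
and the second formula also holds with $y$ and $z$ exchanged. By the Ricci identity,
\begin{align*}
\Theta(x)={}&(R(x,y)\cdot R)(x,z,z,y)+(R(x,z)\cdot R)(x,y,y,z)\\
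&+\nabla^2_{y,y}R(x,z,z,x)+\nabla^2_{z,z}R(x,y,y,x)-(\nabla^2_{y,z}R+\nabla^2_{z,y}R)(x,y,z,x).
\end{align*}
The second line has rank $O(p)$ and trace zero by Lemma \ref{lem-der}. It remains to identify the first line with $Q(x)$.

A skew-adjoint operator $Y$ annihilates $R_0$, so $Y\cdot R=Y\cdot T$. Using $H(z)y=0$ and \eqref{eq-b1}, we find
\begin{align*}
(Y\cdot T)(x,z,z,y)&=-T(x,Yz,z,y)-T(x,z,Yz,y)-T(x,z,z,Yy)\\
&=-\ip{Bx}{Yz}-\ip{H(z)x}{Yy}.
\end{align*}
For $Y=R(x,y)$ we have $Yz=(P-\frac12\Omega)x$ and $Yy=H(y)x+\lambda x$, up to multiples of $y$. These multiples do not contribute, because $Bx$ and $H(z)x$ are orthogonal to $y$. Hence
$$(R(x,y)\cdot R)(x,z,z,y)=\ip{(P+\tfrac32\Omega)x}{(P-\tfrac12\Omega)x}-\ip{H(z)x}{H(y)x+\lambda x}.$$
Exchanging $y$ and $z$ changes the sign of $\Omega$. The sum of the two expressions is $Q(x)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-stable} (1)}
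We first choose $y$ and $z$ so that $\Gamma\equiv0$. Take $K$, $s$ and $\psi$ from Lemma \ref{lem-szabo}. If $C$ is large enough, then $\dim(K\cap V^+)>s$. Let $\mathcal{Y}$ be the space of pairs of unit vectors $y\in K\cap V^+$, $z\in E_\lambda(y)$, with the involution $(y,z)\mapsto(-y,-z)$.

The quotient $\mathcal{Y}/\pm1$ is the sphere bundle of a vector bundle over the projective space of $K\cap V^+$. By \eqref{eq-real} and Lemma \ref{lem-sw}, the top Stiefel--Whitney class of this bundle vanishes. By the Gysin sequence the mod $2$ cohomology of the base injects into that of $\mathcal{Y}/\pm1$. Hence the class $w$ of the double cover $\mathcal{Y}\to\mathcal{Y}/\pm1$ satisfies $w^s\ne0$. A nowhere vanishing odd map $\mathcal{Y}\to\mathbb{R}^s$ would force $w^s=0$. So there is $(y,z)\in\mathcal{Y}$ with $\psi(y,z)=0$. By \eqref{eq-inv},
\begin{equation}\label{eq-gamma}
4\ip{\Gamma x}{x'}=2f(y,y,x;z,x')+f(y,y,x';z,x)+f(y,y,z;x,x').
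\end{equation}
Each term has rank $O(p)$. Thus $\Gamma\equiv0$, and $Q\equiv0$ by \eqref{eq-hor} and Lemma \ref{lem-id}.

On the other hand, $T=(R-\mu R_0)-\kappa R_0$, and $y,z$ are orthonormal. The bounds on $\rank\A$ and on $\nu$ give
$$H(y)\equiv H(z)\equiv-\kappa\id,\qquad H(y)^{-1}\equiv-\kappa^{-1}\id,\qquad P\equiv0.$$
By \eqref{eq-H}, $\Omega^*\Omega\equiv\frac49\kappa^2\id$. Consequently
$$0\equiv Q\equiv(-\tfrac23\kappa^2-2\kappa^2+2\lambda\kappa)\id=\tfrac23\kappa(4\mu-\lambda)\id.$$
If $\lambda\ne4\mu$, this says that $n=O(p)$, which is false for $C$ large enough.\qed

\section{The multiplicities}\label{sect-mult}
In this section $q\ge Cp^4$ with $C$ large, and $\nu\ge1$. By Section \ref{sect-ratio} the eigenvalues are $\mu$ and $\lambda=4\mu$, so $\lambda=\frac43\kappa$ and $\dim L(y)=\nu+1$. We shall show that $L(z)=L(y)$ for $z\in E_\lambda(y)$, provided $y$ lies in a suitable subspace. This is a restricted form of the second axiom in Chi's characterization of rank one symmetric spaces \cite{Ch2}.

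\subsection{A subspace without nilpotent part}
With the notation of Lemmas \ref{lem-fact} and \ref{lem-szabo}, put
$$Z=\{y\in V^+\cap K_0\cap Z_0:\Lambda_iy\in V^+\text{ for all }i\}.$$
This is a positive definite subspace of codimension $O(p^2)$ in $V$. For $y\in Z$ the self-adjoint operator $\A(y)$ has range in $V^+$, so it is diagonalizable. Hence, for unit $y\in Z$, the operator $\kappa^{-1}\A(y)$ is the orthogonal projection onto $E_\lambda(y)$, and
\begin{equation}\label{eq-Z}
H(y)=-\kappa\Pi_y,\qquad L(y)\subset V^+.
\end{equation}
Let $Z_1$ consist of the $y\in Z$ such that $\Lambda_iy\in Z$ for all $i$, and $y\in Z(b)$ for all $b$ in a basis of $Z^\perp$. Its codimension is $O(p^4)$. For non-zero $y\in Z_1$ we have $L(y)\subset Z$.

\begin{lemma}\label{lem-closed}
If $y\in Z_1$ and $z\in E_\lambda(y)$ are unit vectors, then $L(z)=L(y)$.
\end{lemma}

\begin{proof}
We compute both sides of the identity $\Tr Q=\Tr\Theta$. Note that \eqref{eq-Z} applies to $y$ and to $z$. Put $m=n-1-\nu$ and
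$$d=m-\Tr(\Pi_y\Pi_z)=\tfrac12\Tr\{(\Pi_y-\Pi_z)^2\}.$$
The coefficient of $t^2$ in $\Tr\{H(y+tz)^2\}=m\kappa^2(1+t^2)^2$ gives $\Tr P^2=\frac12\kappa^2d$. By \eqref{eq-H}, $B^*B=\kappa^2\Pi_z$, so $\Tr P^2+\frac94\Tr\Omega^*\Omega=\kappa^2m$. Therefore
\begin{equation}\label{eq-trQ}
\Tr Q=\kappa^2d-\tfrac23\kappa^2(m-\tfrac12d)-2\kappa^2(m-d)+2\lambda\kappa m=\tfrac{10}3\kappa^2d .
\end{equation}

Define an operator $D$ by $\ip{Dx}{x'}=f(y,y,x;z,x')$. It vanishes on $Z$ by Lemma \ref{lem-szabo} (2), and has range in $Z$ by Lemma \ref{lem-szabo} (3). Thus $D^2=0$. Since $f(y,y,z;\cdot,\cdot)=0$, Equations \eqref{eq-gamma} and \eqref{eq-inv} give
$$4\Gamma=2D+D^*,\qquad4S_z=D+D^*.$$
It follows that
\begin{equation}\label{eq-trG}
\Tr\Gamma^*\Gamma=\tfrac5{16}\Tr D^*D=\tfrac52\Tr S_z^2 .
\end{equation}
The operator $D$ vanishes on $L(y)\subset Z$, and so does $\Gamma^*$ by \eqref{eq-hor}. Hence $D^*$ and $S_z$ vanish on $L(y)$. As $S_z$ is self-adjoint, its range lies in $L(y)^\perp$.

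Transport $y$ parallel along the geodesic with velocity $z$. The operator $H(y)(H(y)+\kappa)$ is nilpotent at every point of the geodesic, and it is zero at the initial point by \eqref{eq-Z}. Its derivative there is a limit of nilpotent operators, and so is nilpotent. This derivative is
$$S_z(H(y)+\kappa)+H(y)S_z=-\kappa S_z .$$
Thus $\Tr S_z^2=0$. By \eqref{eq-hor} and \eqref{eq-trG}, $\Tr\Theta=-2\kappa^{-1}\Tr\Gamma^*\Gamma=0$. Now \eqref{eq-trQ} gives $d=0$. The operator $\Pi_y-\Pi_z$ is self-adjoint with range in $V^+$, so it vanishes.
\end{proof}

\subsection{Linear eigenvectors}
Fix a unit vector $y_1\in Z$ and an orthonormal basis $z_1,\dots,z_\nu$ of $E_\lambda(y_1)$. The subspace
$$Z_2=\{y\in Z\cap\ker\A(y_1):\Lambda_iy\in Z\text{ for all }i\}$$
has codimension $O(p^3)$. Define linear maps $F_i:Z_2\to Z$ by
$$\ip{F_iy}{x}=2\kappa^{-1}\ip{\A(y_1,x)y}{z_i}\qquad\text{for all }x\in Z.$$
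The rank of $\A$ equals $\nu$ on $Z\setminus\{0\}$, so \eqref{eq-vert} applies at $y_1$ for $x\in Z$. It gives $\ip{\A(y)x}{x}=\kappa\sum_i\ip{F_iy}{x}^2$ for $y\in Z_2$. Since $\Range\A(y)\subset Z$, we have
$$\kappa^{-1}\A(y)=\textstyle\sum_{i=1}^\nu F_iy\otimes F_iy$$
on all of $V$. For unit $y$ the left hand side is an orthogonal projection of rank $\nu$. Hence $F_1y,\dots,F_\nu y$ is an orthonormal basis of $E_\lambda(y)$.

For $a\in\mathbb{R}^{\nu+1}$ put $F_a=a_0\id+\sum_ia_iF_i$. Then $a\mapsto F_ay$ is an isomorphism onto $L(y)$ for every non-zero $y\in Z_2$.

\subsection{The proof of Theorem \ref{thm-stable} (2)}
The subspace
$$Z_3=\{y\in Z_1\cap Z_2:F_iy\in Z_2\text{ for all }i\}$$
has codimension $O(p^4)$. Let $0\ne y\in Z_3$. By Lemma \ref{lem-closed}, $F_jF_iy\in L(F_iy)=L(y)$. So there is a unique bilinear product on $\mathbb{R}^{\nu+1}$ with
$$F_aF_by=F_{a\cdot_yb}\,y .$$
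It has a unit. It has no zero divisors, since $F_a$ is injective for $a\ne0$.

If $L(y)\cap L(y')=0$, then this equation for $y$, $y'$ and $y+y'$ shows that the three products agree. Given any non-zero $y,y'\in Z_3$, at most $2p^2$ linear conditions on $y''\in Z_3$ make $L(y'')$ orthogonal to $L(y)$ and $L(y')$. Hence the product does not depend on $y$, and we write it as $ab$.

Given $a,b,c$, choose $y\ne0$ with $y\in Z_3$ and $F_cy\in Z_3$. This is possible for $C$ large, since it imposes $O(p^4)$ linear conditions. Then
$$F_{(ab)c}\,y=F_{ab}F_cy=F_aF_bF_cy=F_aF_{bc}\,y=F_{a(bc)}\,y .$$
So $\mathbb{R}^{\nu+1}$ is an associative real division algebra. By the theorem of Frobenius, $\nu+1\in\{1,2,4\}$.\qed

\section{Index two geometry}\label{sect-two}

\subsection{The proof of Theorem \ref{thm-two}}
By Theorem \ref{thm-alg}, $\nu=1$ and $\rank\A(y)\le1$ for all $y$. Let $\lambda=\mu+\kappa$ be the simple eigenvalue. By unique factorization $\A(y)=\phi(y)\,v(y)\otimes v(y)$, where $\phi$ is a homogeneous polynomial, $v$ is a homogeneous polynomial vector, and $\deg\phi+2\deg v=2$. From $\A(y)y=0$ we get $\ip{v(y)}{y}=0$. So $v$ is linear and skew-adjoint, and $\phi$ is constant.

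For spacelike $y$ the vector $v(y)$ spans $E_\lambda(y)$ and is spacelike. Taking traces and rescaling $v$, we obtain $\A(y)=\kappa Fy\otimes Fy$, where $F$ is an orthogonal complex structure. It is unique up to sign and can locally be chosen smooth. Thus
$$R=\mu R_0+\tfrac\kappa3R_F .$$

The rest follows the Riemannian treatment of such tensors \cite{TV,Ch1}. Let $\omega=\ip{F\cdot}{\cdot}$, $\tau_{ecd}=\nabla_e\omega_{cd}$ and $\theta_d=\omega^{ab}\tau_{abd}$, with summation over repeated indices. We have $\omega^{ab}\omega_{ac}=\delta^b_c$ and $\omega^{cd}\tau_{ecd}=0$. The tensor $R_F$ satisfies the second Bianchi identity. Contracting two of its three cyclic indices with $\omega^{ab}$ gives
$$n\tau_{ecd}+\tau_{cde}+\tau_{dec}=\omega_{ec}\theta_d-\omega_{ed}\theta_c-2\theta_e\omega_{cd}.$$
A further contraction with $\omega^{cd}$ gives $(2n+4)\theta_e=0$. Summing cyclically then shows that $\tau_{ecd}+\tau_{cde}+\tau_{dec}=0$, and so $\tau=0$.

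The metric is therefore Kaehler. The tensor $R_0+R_F$ satisfies the Kaehler identity and $R_0$ does not, so $\kappa=3\mu$. The holomorphic sectional curvature is the constant $4\mu$.\qed

\subsection{The proof of Theorem \ref{thm-main}}
By Theorem \ref{thm-alg} the spectrum is real. Moreover $\nu\ge1$ requires $p$ and $q$ to be even, and $\nu\ge2$ requires both to be divisible by $4$. This settles case (1). Case (2) now follows from Theorem \ref{thm-two}, and cases (3) and (4) follow from Theorem \ref{thm-stable}.\qed

\section{Examples}\label{sect-ex}
The following deformation of complex projective space was suggested by the six dimensional deformation of the paracomplex space form in \cite{CGGV1}.

\subsection{The metric}
Let $\hat g_0$ be the flat metric on $\mathbb{C}^{6+l}$ given by the Hermitian form
$$\mathfrak{q}=2\re(u_0\bar v_0+u_1\bar v_1+u_2\bar v_2)+\textstyle\sum_{j=1}^l\varepsilon_j|w_j|^2,\qquad\varepsilon_j=\pm1.$$
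On the set $u_0\ne0$ put $\zeta=u_1/u_0$, $\xi=u_2/u_0$, $\varphi=\bar u_0u_2$, and
$$\hat g=\hat g_0+h,\qquad h=\re(\varphi\,d\zeta^2).$$
Let $\mathfrak{r}$ be the position vector field. The tensor $h$ annihilates $\mathfrak{r}$ and $i\mathfrak{r}$, is homogeneous of degree two, and is invariant under the circle action. So $\mathfrak{r}$ is a gradient homothetic field of $\hat g$, and $\hat\nabla\mathfrak{r}=\id$. On the hypersurface $\mathfrak{q}=1$ the field $i\mathfrak{r}$ is a unit Killing field, with the same dual $1$-form for $\hat g$ as for $\hat g_0$.

Let $(M,g)$ be the quotient of this hypersurface by the circle. Suitable choices of $l$ and the $\varepsilon_j$ give $g$ any signature $(6+2a,4+2b)$ with $a,b\ge0$. We identify a tangent space of $M$ with $V=\{\mathfrak{r},i\mathfrak{r}\}^\perp$.

Write $h=\hat g_0(N\cdot,\cdot)$. Then $N^2=0$ and $Ni=-iN$. Hence $F=(1-N)i$ is a $g$-orthogonal complex structure on $V$, with $g(Fx,y)=\hat g_0(ix,y)$. The equations of Gauss and O'Neill \cite{ON} give
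$$R=R_0+R_F+\hat R|_V .$$

\subsection{The proof of Theorem \ref{thm-ex}}
The tensor $h$ involves only the variables $u_k,\bar u_k$, whose differentials are null and mutually orthogonal. So the terms of $\hat R$ which are quadratic in the Christoffel symbols vanish, and
$$-2\hat R(x,y,y,x)=\partial_x^2h(y,y)+\partial_y^2h(x,x)-2\partial_x\partial_yh(x,y).$$
Put $\eta=du_0/u_0$, and let $X=d\zeta(y)x-d\zeta(x)y$ in the complexified tangent space. Since $\Hess\zeta=-\eta\otimes d\zeta-d\zeta\otimes\eta$, the right hand side is the real part of
$$\Hess\varphi(X,X)-2\eta(X)d\varphi(X)+2\varphi\,\eta(X)^2=u_0\Hess(\bar u_0\xi)(X,X)=2\,d\xi(X)\,\sigma(X),$$
where $\sigma=u_0d\bar u_0-\bar u_0du_0$. Therefore
$$\J_{R-R_0}(y)=3Fy\otimes Fy-\tfrac12\re(\alpha\otimes\beta+\beta\otimes\alpha),$$
with $\alpha=d\zeta(y)d\xi-d\xi(y)d\zeta$ and $\beta=d\zeta(y)\sigma-\sigma(y)d\zeta$.

Let $y$ be unit spacelike, and let $\mathcal{D}\subset V$ be spanned by the duals of the real and imaginary parts of $\alpha$. All the $du_k$ vanish on $\mathcal{D}$, so $\mathcal{D}$ is null and is annihilated by $\alpha$ and $\beta$. Also $\alpha(Fy)=i\alpha(y)=0$, so $\mathcal{D}\perp Fy$. Hence $\J_{R-R_0}(y)$ induces zero on $\mathcal{D}$ and on $V/\mathcal{D}^\perp$, and induces $3Fy\otimes Fy$ on $\mathcal{D}^\perp/\mathcal{D}$. Thus $g$ is Osserman with spectrum $\{4,1,\dots,1\}$.

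If $\J(y)$ were diagonalizable, then $\J_{R-R_0}(y)$ would have rank one. The forms $du_0$, $d\zeta$, $d\xi$ are independent on $V$. So if $d\zeta(y)\sigma(y)\ne0$, then $\alpha,\bar\alpha,\beta,\bar\beta$ are independent, and this rank is at least three. The metrics $-g$ have all the signatures required.\qed

\end{document}
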